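\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title[Short proofs on local convexity in $\bL^0$]{Short proofs on local convexity in $\bL^0$ and equivalent probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
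\keywords{Convergence in probability, local convexity, uniform integrability, change of measure}
\subjclass[2020]{46A16, 46A55, 46E30, 60A10}

\begin{document}

\begin{abstract}
Kardaras asked two questions about bounded convex sets of nonnegative random variables. If convergence in probability is locally convex on such a set, is it $\bL^1(\Q)$-convergence for some equivalent probability measure $\Q$? If it is, and the set is closed, is the set uniformly integrable under some equivalent measure? Gao, Leung and Xanthos answered no to the first and yes to the second, with or without positivity, and characterized the sets for which $\Q$ exists. We give short proofs of all five of their main theorems. Two of the proofs yield more: the second question needs no further change of measure, and a positive counterexample to the first exists on $[0,1]$. It consists of monotone functions paired with their derivatives.
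\end{abstract}

\maketitle

\section{Introduction}

In mathematical finance one routinely replaces a probability measure by an equivalent one. Convergence in probability is unaffected by the replacement, whereas convergence in mean and uniform integrability may be gained or lost. After the work of Brannath and Schachermayer \cite{BS}, the papers \cite{KZ,K,GLX} related the possibility of gaining them to local convexity. Our aim is to simplify the proofs in the last of these papers.

Fix a probability space $(\Omega,\Sigma,\bP)$. Expectations and the spaces $\bL^p$ refer to $\bP$ unless another measure is shown, and $\Q\sim\bP$ means that $\Q$ is a probability measure with the same null sets. The $\bL^0$-topology, that of convergence in probability, is metrized by the subadditive functional
\[
\norm{X}_0=\E[\abs{X}\wedge1]\le\norm{X}_1.
\]
On a convex set $\cK\subseteq\bL^0$, this topology is \emph{locally convex at} $X\in\cK$ if $X$ has a base of convex relative neighborhoods, and \emph{locally convex} if this holds at all points. Call $\Q\sim\bP$ \emph{compatible with} $\cK$ if $\cK\subseteq\bL^1(\Q)$ and the $\bL^0$- and $\bL^1(\Q)$-topologies agree on $\cK$. Since norm balls are convex, the existence of a compatible measure implies local convexity.

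Two results in the opposite direction motivate the subject. We shall not use them.

\begin{thm}[\cite{KZ}]
Suppose that $X_n\to X$ in $\bL^0_+$, and that $Y_k\to X$ in $\bL^0$ for every choice of $Y_k\in\co\{X_n:n\ge k\}$. Then $X_n\to X$ in $\bL^1(\Q)$ for some $\Q\sim\bP$.
\end{thm}

\begin{thm}[\cite{K}]
Suppose that $\cK\subseteq\bL^0_+$ is convex and bounded in probability, and that $0\le Y\le X\in\cK$ implies $Y\in\cK$. If the $\bL^0$-topology on $\cK$ is locally convex, then $\cK$ is $\Q$-uniformly integrable for some $\Q\sim\bP$.
\end{thm}

Kardaras \cite{K} asked what remains true for a general convex set $\cK\subseteq\bL^0_+$ that is bounded in probability. By \cite{BS}, an initial change of measure makes $\cK$ bounded in $\bL^1$. His questions then make sense for every convex $\bL^1$-bounded set, positive or not.
\begin{enumerate}
\item[(Q1)] Does local convexity of the $\bL^0$-topology on $\cK$ guarantee a compatible measure?
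\item[(Q2)] If $\cK$ is $\bL^0$-closed and has a compatible measure, is it uniformly integrable under some equivalent measure?
\end{enumerate}

The answers are the five theorems below, due to Gao, Leung and Xanthos and numbered as in \cite{GLX}. The first settles (Q2). In \cite{GLX} its two conditions are allowed to hold for different measures; here the measure is the same.

\begin{thm}\label{ui}
Suppose that $\cK$ is convex, $\bL^1$-bounded and $\bL^0$-closed. For each $\Q\sim\bP$, the following conditions are equivalent.
\begin{enumerate}
\item $\Q$ is compatible with $\cK$.
\item $\cK$ is $\Q$-uniformly integrable.
\end{enumerate}
\end{thm}

A set $\cW$ is \emph{solid} if $X\in\cW$ and $\abs{Y}\le\abs{X}$ imply $Y\in\cW$. Following \cite{GLX}, the $\bL^0$-topology on $\cK$ is \emph{uniformly locally convex-solid on} $\cS\subseteq\cK$ if each $\bL^0$-neighborhood of $0$ contains a convex solid set $\cW$ for which $(X+\cW)\cap\cK$ is a relative neighborhood of $X$, simultaneously for all $X\in\cS$.

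\begin{thm}\label{char}
A convex $\bL^1$-bounded set $\cK$ has a compatible measure if and only if its $\bL^0$-topology is uniformly locally convex-solid on $\cK$.
\end{thm}

Two examples show that the answer to (Q1) is negative.

\begin{thm}[Example A]\label{exA}
Some convex bounded set $\cK=-\cK$ in $\bL^1[0,1]$ is compact and locally convex in the $\bL^0$-topology, yet has no compatible measure.
\end{thm}

\begin{thm}[Example B]\label{exB}
Some convex bounded set $\cK$ in $\bL^1_+[0,1]$ is locally convex in the $\bL^0$-topology, yet has no compatible measure.
\end{thm}

The original Example B is a nonseparable set on an uncountable product space, and \cite[(Q1')]{GLX} asks whether a separable or a closed positive example exists. Ours is separable, because $\bL^0[0,1]$ is. In contrast, no positive example is the convex hull of a sequence.

\begin{thm}\label{seq}
Let $\cK$ be the convex hull of a bounded sequence $(X_n)$ in $\bL^1_+$. Then $\cK$ has a compatible measure if and only if its $\bL^0$-topology is locally convex.
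\end{thm}

We use no result of \cite{GLX}. Apart from elementary analysis and probability, the five proofs rely on the theorems of Koml\'os, Dunford--Pettis and Hahn--Banach, each of which is also used in some form in \cite{GLX}. The savings are as follows.
\begin{itemize}
\item Theorem \ref{ui} is proved directly under $\Q$. The exhaustion lemma, both ``de-switching'' propositions and the extraction of an $\ell^1$-sequence in \cite[Section 2]{GLX} are not needed.
\item For Theorem \ref{char}, separation from an $\bL^1$-ball gives a set of nearly full measure at once, and the density of $\Q$ is then given by a formula. This replaces an infinite sum of convex solid sets, its Minkowski functional, and exhaustion.
\item In Example A, one truncation inequality makes $\cK$ affinely homeomorphic to a compact convex set in a normed space. This replaces the inductive estimates for Cauchy variables and the whole separate proof of local convexity.
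\item Example B rests on the inequality $\int_a^b g'\le g(b)-g(a)$ for nondecreasing $g$. It needs no product measure and no independence.
\end{itemize}
Borrowed ideas are credited where they occur. An appendix, on which nothing else depends, settles the closed case of \cite[(Q1')]{GLX}.

\section{Uniform integrability under the given measure}

We recall two classical theorems.

\begin{lem}[Koml\'os \cite{Kom}]\label{komlos}
Every bounded sequence in $\bL^1$ has a subsequence, all of whose subsequences have arithmetic means converging a.s.\ to one and the same $X\in\bL^1$.
\end{lem}

\begin{lem}[{Dunford--Pettis; see \cite[Section IV.8]{DS}}]\label{dp}
Let $\Q$ be a probability measure. If every sequence in $\cK\subseteq\bL^1(\Q)$ has a weakly convergent subsequence, then $\cK$ is $\Q$-uniformly integrable.
\end{lem}

Koml\'os' theorem was first applied to (Q2) in \cite{GLX}. Deducing weak compactness from convergent convex combinations is a known device; see \cite{U,DRS}, and \cite{Sa} for its combination with Koml\'os' theorem.

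\begin{proof}[Proof of Theorem \ref{ui}]
The implication (2)$\implies$(1) is Vitali's convergence theorem.

Assume (1) and take a sequence $(X_n)$ in $\cK$. Apply Lemma \ref{komlos} under $\bP$ and pass to the subsequence it provides, with limit $X$. The arithmetic means of any further subsequence $(X_{n_j})$ lie in $\cK$ and converge a.s.\ to $X$. As $\cK$ is closed, $X\in\cK$. By (1), these means converge to $X$ in $\bL^1(\Q)$, so
\[
\frac1m\sum_{j=1}^m\E_\Q\big[H(X_{n_j}-X)\big]\longrightarrow0
\qquad\text{for all }H\in\bL^\infty.
\]
Thus, given $H$ and $\ep>0$, the inequality $\E_\Q[H(X_n-X)]\ge\ep$ cannot hold along a subsequence. The same applies to $-H$. Hence $X_n\to X$ weakly in $\bL^1(\Q)$, and Lemma \ref{dp} gives (2).
\end{proof}

\section{Convex solid neighborhoods}

In this section we prove Theorems \ref{char} and \ref{seq}. Finding equivalent measures by separation in $\bL^1$ is a classical method \cite{Y}, applied to local convexity in \cite{GLX0,GLX}. The simplification comes from keeping track of the constants.

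\begin{lem}\label{sep}
Let $0<\ep<1$, and let $\cW\subseteq\bL^1$ be a nonempty convex solid set on which $\norm{\cdot}_0\le\ep$. Then there is $A\in\Sigma$ such that
\[
\bP(A^c)+\E[\abs{X}\one_A]\le2\ep\qquad\text{for all }X\in\cW.
\]
\end{lem}

\begin{proof}
Since $\abs{1-X}\ge1-(\abs{X}\wedge1)$, the convex set $1-\cW$ misses the open $\bL^1$-ball of radius $1-\ep$ about $0$. The Hahn--Banach theorem gives $Y\in\bL^\infty$ with $\norm{Y}_\infty=1$ and $\E[Y(1-X)]\ge1-\ep$ on $\cW$, that is,
\[
\E[1-Y]+\E[XY]\le\ep\qquad\text{for all }X\in\cW.
\]
Put $A=\{Y\ge\frac12\}$. By solidity we may replace $X$ by $\abs{X}\one_A$. The claim follows because $1-Y\ge\frac12\one_{A^c}$ and $Y\one_A\ge\frac12\one_A$.
\end{proof}

For $A\in\Sigma$ and $X\in\cK$, define
\[
\delta_A(X)=\sup\Big\{\limsup_n\E[\abs{X_n-X}\one_A]:X_n\in\cK,\ X_n\to X\text{ in }\bL^0\Big\}.
\]
Theorem \ref{char} is the case $\cS=\cK$ of the next result. The equivalence of (1) and (3) is \cite[Theorem 3.2]{GLX}, and (2) is an approximate form of a condition used in \cite{KZ,GLX}.

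\begin{thm}\label{general}
Let $\cK$ be convex and $\bL^1$-bounded, and let $\emptyset\ne\cS\subseteq\cK$. The following conditions are equivalent.
\begin{enumerate}
\item The $\bL^0$-topology on $\cK$ is uniformly locally convex-solid on $\cS$.
\item For each $\ep>0$ there is $A\in\Sigma$ with $\bP(A^c)\le\ep$ and $\delta_A\le\ep$ on $\cS$.
\item For some $\Q\sim\bP$ with $\cK\subseteq\bL^1(\Q)$, every sequence in $\cK$ with an $\bL^0$-limit in $\cS$ converges to that limit in $\bL^1(\Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2). We may assume $\ep<1$. Let $\cW$ be the set that (1) provides inside $\{\norm{\cdot}_0\le\ep/2\}$, and let $A$ be the set that Lemma \ref{sep} provides for $\cW\cap\bL^1$. Then $\bP(A^c)\le\ep$. If $\cK\ni X_n\to X\in\cS$ in $\bL^0$, then for large $n$ we have $X_n-X\in\cW\cap\bL^1$, whence $\E[\abs{X_n-X}\one_A]\le\ep$.

(2)$\implies$(3). Let $A_k$ correspond to $\ep=2^{-k}$, and set
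\[
Z=\inf_{k\ge1}\big(\one_{A_k}+2^{-k}\big).
\]
By the Borel--Cantelli lemma, almost every point lies in all but finitely many $A_k$. Hence $0<Z\le2$ a.s. Let $c=\sup_{X\in\cK}\norm{X}_1$. If $\cK\ni X_n\to X\in\cS$ in $\bL^0$, then for every $k$,
\[
\limsup_n\E[Z\abs{X_n-X}]\le\delta_{A_k}(X)+2^{-k}\cdot2c\le2^{-k}(1+2c).
\]
So (3) holds with $\mathrm{d}\Q=Z\,\mathrm{d}\bP/\E[Z]$.

(3)$\implies$(1). The inclusion of $\bL^1(\Q)$ in $\bL^0$ is continuous, so each $\bL^0$-neighborhood of $0$ contains an $\bL^1(\Q)$-ball $\cW$ about $0$. This ball is convex and solid. By (3), $(X+\cW)\cap\cK$ is a relative $\bL^0$-neighborhood of $X$ whenever $X\in\cS$.
\end{proof}

Positivity enters through the argument behind Scheff\'e's lemma, as it does in \cite{KZ,GLX}. If $X_n,X\in\bL^1_+$ and $X_n\to X$ in probability, then
\begin{equation}\label{scheffe}
\abs{X_n-X}=(X_n-X)+2(X-X_n)^+
\quad\text{and}\quad
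\norm{(X-X_n)^+}_1\to0.
\end{equation}
The limit follows from dominated convergence, since $(X-X_n)^+\le X$. The next statement is \cite[Proposition 3.5]{GLX}.

\begin{prop}\label{countable}
Let $\cK\subseteq\bL^1_+$ be convex and bounded, and suppose that its $\bL^0$-topology is locally convex at each point of a nonempty countable set $\cS\subseteq\cK$. Then the conditions of Theorem \ref{general} hold.
\end{prop}

\begin{proof}
Fix $X\in\cS$ and $\ep>0$. By \eqref{scheffe} and local convexity, $X$ has a convex relative neighborhood $\cV$ whose members $X'$ satisfy $\norm{X'-X}_0\le\ep$ and $\norm{(X-X')^+}_1\le\ep$. Let $\cC=\co\{\abs{X'-X}:X'\in\cV\}$. For $X_i\in\cV$ and convex weights $a_i$,
\[
\sum_ia_i\abs{X_i-X}=\Big(\sum_ia_iX_i-X\Big)+2\sum_ia_i(X-X_i)^+,
\]
so $\norm{\cdot}_0\le3\ep$ on $\cC$. The same bound holds on the convex solid set $\{Y:\abs{Y}\le C\text{ for some }C\in\cC\}$, which contains $\cV-X$. Thus (1), and hence (2), holds for the singleton $\{X\}$.

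Now list $\cS$ as $(S_m)_{m\ge1}$. Choose $A_m$ with $\bP(A_m^c)\le2^{-m}\ep$ and $\delta_{A_m}(S_m)\le\ep$. The set $A=\bigcap_mA_m$ satisfies (2) for $\cS$.
\end{proof}

We finish with the internal point argument of \cite[Theorem 3.6]{GLX}, for which arithmetic means suffice.

\begin{proof}[Proof of Theorem \ref{seq}]
Only the ``if'' part needs proof. Let $S_m=\frac1m\sum_{i\le m}X_i$. Proposition \ref{countable} gives $\Q$ as in Theorem \ref{general}(3) for $\cS=\{S_m:m\ge1\}$. Suppose that $\cK\ni Y_n\to Y\in\cK$ in $\bL^0$, and write $Y=\sum_{i\le m}a_iX_i$ as a convex combination. Then
\[
S_m+\frac{Y_n-Y}{m}=\sum_{i\le m}\frac{1-a_i}{m}X_i+\frac1mY_n\in\cK.
\]
As $n\to\infty$, these elements tend to $S_m$ in $\bL^0$, hence in $\bL^1(\Q)$. Therefore $Y_n\to Y$ in $\bL^1(\Q)$.
\end{proof}

\section{Construction of Example A}

We keep the design of \cite[Section 4]{GLX}, which is adapted from Pryce \cite{P}: the set is the image of the unit ball of $\ell^1$ under a series of independent, truncated, heavy-tailed variables. The variables and the verification are different.

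In this section, indices run over $n\ge3$. On $[0,1]$ with Lebesgue measure, take independent random variables $U_n$, each uniformly distributed on $[-1,1]$, and let
\[
Y_n=\frac{\one_{\{\abs{U_n}\ge1/n\}}}{U_n\log n}.
\]
Integrating $u^{-1}$ and $u^{-2}$ over $[1/n,1]$ gives
\begin{equation}\label{moments}
\E[\abs{Y_n}]=1,\qquad\E[Y_n^2]=\frac{n-1}{(\log n)^2}\le n.
\end{equation}
Define a contraction $T:\ell^1\to\bL^1$ and a norm $p$ on $\ell^1$ by
\[
Ta=\sum_na_nY_n,\qquad p(a)=\sum_n\frac{\abs{a_n}}{\log n}.
\]
Let $\cB$ be the closed unit ball of $\ell^1$ for its usual norm, and put $\cK=T(\cB)$. This set is convex and $\bL^1$-bounded, and $\cK=-\cK$. The one estimate we need comes from the truncation familiar from the weak law of large numbers.

\begin{lem}\label{trunc}
For all $a\in\ell^1$, we have $\norm{Ta}_0\le p(a)+\sqrt{p(a)}$.
\end{lem}

\begin{proof}
Both sides are continuous on $\ell^1$, so we may assume that $a$ has finite support. For $n$ in the support, put $b_n=\abs{a_n}/\log n$ and $V_n=a_nY_n\one_{\{\abs{U_n}>b_n\}}$. The $V_n$ are bounded, independent and symmetric, hence orthogonal, and
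\[
\E[V_n^2]\le\int_{b_n}^\infty\frac{b_n^2}{u^2}\,\mathrm{d}u=b_n.
\]
Thus $\norm{\sum V_n}_1\le\norm{\sum V_n}_2\le\sqrt{p(a)}$. Finally, $Ta=\sum V_n$ outside the event $\bigcup_n\{\abs{U_n}\le b_n\}$, whose probability is at most $\sum b_n=p(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exA}]
The set $\cB$ is $p$-compact. Indeed, each sequence in $\cB$ has a subsequence converging coordinatewise to a point of $\cB$, and the coordinates beyond $N$ contribute at most $2/\log N$ to any $p$-distance in $\cB$. By Lemma \ref{trunc} and linearity, $T$ is continuous from $(\cB,p)$ to $\bL^0$. It is injective, because independence, symmetry and \eqref{moments} give $\E[(Ta)\sgn U_n]=a_n$. Hence $T$ is an affine homeomorphism from $(\cB,p)$ onto $\cK$ with the $\bL^0$-topology. As $p$ is a norm, $\cK$ is both compact and locally convex.

Suppose that $\Q$ is compatible with $\cK$, and let $Z=1\wedge\frac{\mathrm{d}\Q}{\mathrm{d}\bP}$. Lemma \ref{trunc}, applied to the unit vectors, shows that $\cK\ni Y_n\to0\in\cK$ in probability. Hence $\E[Z\abs{Y_n}]\to0$, and the variables $R_n=\abs{Y_n}-1$ satisfy
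\[
\E[ZR_n]\longrightarrow-\E[Z]\ne0.
\]
On the other hand, by independence and \eqref{moments}, the $R_n$ are orthogonal, with $0<\E[R_n^2]\le n$. Bessel's inequality gives
\[
\sum_n\frac{(\E[ZR_n])^2}{n}\le\E[Z^2]\le1.
\]
This contradicts the divergence of the harmonic series.
\end{proof}

\section{Construction of Example B}

Let $\Omega$ consist of two disjoint copies of $(0,1)$, each carrying one half of Lebesgue measure. After rescaling, and up to a null set, this is $[0,1]$ with Lebesgue measure. A random variable on $\Omega$ is a pair of functions on $(0,1)$.

Let $\cG$ be the set of nondecreasing functions $g:(0,1)\to[0,1]$ that are affine on each open interval of some finite partition of $(0,1)$. Jumps at the partition points are allowed. Write $g'\ge0$ for the ordinary derivative, which exists off a finite set. Then
\begin{equation}\label{ftc}
\int_a^bg'\le g(b)-g(a)\le1\qquad(0<a<b<1),
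\end{equation}
and the first inequality is an equality if $g$ is affine on $[a,b]$. Put
\[
\cK=\{(g,g'):g\in\cG\}.
\]
Since $\cG$ is convex, so is $\cK$, and by \eqref{ftc} it is a bounded subset of $\bL^1_+$.

As in \cite[Section 5]{GLX}, local convexity will follow from convergence in mean on a large set that depends on the limit. Here the derivatives can lose mass only at the partition points of the limit. A compatible measure would have to disregard all possible locations of these points.

\begin{lem}\label{deriv}
Suppose that $(g_n,g_n')\to(g,g')$ in probability, where $g_n,g\in\cG$. If $[a,b]$ lies in an open interval on which $g$ is affine, then $\int_a^b\abs{g_n'-g'}\to0$.
\end{lem}

\begin{proof}
First, $g_n(t)\to g(t)$ at each continuity point $t$ of $g$. Indeed, given $\eta>0$, take an interval centered at $t$ on which $\abs{g-g(t)}<\eta$. If $\abs{g_n(t)-g(t)}\ge2\eta$, monotonicity of $g_n$ forces $\abs{g_n-g}>\eta$ on one half of that interval. This can happen for only finitely many $n$.

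Applying this at $a$ and $b$ and using \eqref{ftc}, we get
\[
\limsup_n\int_a^bg_n'\le g(b)-g(a)=\int_a^bg'.
\]
The conclusion now follows from \eqref{scheffe} on $[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exB}]
Fix $X=(g,g')\in\cK$ and $\ep>0$. In each open interval of a partition for $g$, choose a compact subinterval, so that the total length is at least $1-\ep$. Let $A\subseteq\Omega$ consist of the whole first copy of $(0,1)$ and these subintervals of the second. Then $\bP(A^c)\le\ep$. If $\cK\ni X_n\to X$ in probability, then $\E[\abs{X_n-X}\one_A]\to0$, by bounded convergence on the first copy and Lemma \ref{deriv} on the second. Consequently the convex set
\[
\{X'\in\cK:\E[\abs{X'-X}\one_A]<\ep\}
\]
is a relative neighborhood of $X$. Its members satisfy $\norm{X'-X}_0<2\ep$. This proves local convexity.

Now let $\Q\sim\bP$, and let $z$ be its Lebesgue density on the second copy. Choose a Lebesgue point $t\in(0,1)$ of $z$ with $z(t)>0$, and set $g_n(s)=1\wedge n(s-t)^+$. For large $n$,
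\[
\cK\ni(g_n,g_n')=\big(g_n,\,n\one_{(t,t+1/n)}\big),
\]
and this sequence converges a.s.\ to $(\one_{(t,1)},0)\in\cK$. But its $\bL^1(\Q)$-distance from the limit is at least
\[
n\int_t^{t+1/n}z\longrightarrow z(t)>0.
\]
So $\Q$ is not compatible with $\cK$.
\end{proof}

\appendix

\section{Closed positive sets}

Example B settles the separable case of \cite[(Q1')]{GLX}. In the closed case, and in particular the compact one, the answer is the opposite.

\begin{thm}
Let $\cK\subseteq\bL^1_+$ be convex, bounded and $\bL^0$-closed. If its $\bL^0$-topology is locally convex, then some $\Q\sim\bP$ is compatible with $\cK$ and makes it uniformly integrable.
\end{thm}

We use a theorem of \v{Z}itkovi\'c \cite[Theorem 3.1]{Z}: if a convex set in $\bL^0_+$ is closed and bounded in probability, then every family of closed convex subsets with the finite intersection property has a common point. The rest is the standard minimax argument (cf.\ \cite{F,Z}).

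\begin{proof}
We may assume $\cK\ne\emptyset$. By \eqref{scheffe}, $\delta_A(X)=u_A(X)-\E[X\one_A]$, where $u_A$ is the upper semicontinuous envelope on $\cK$ of $X\mapsto\E[X\one_A]$, for the $\bL^0$-topology. The function $u_A$ is concave, because its hypograph is the closure of a convex set. The affine function $X\mapsto\E[X\one_A]$ is lower semicontinuous by Fatou's lemma. Hence $\delta_A$ is concave and upper semicontinuous.

Fix $\ep>0$. The sets $\{X\in\cK:\delta_A(X)\ge\ep\}$, where $\bP(A^c)\le\ep$, are closed and convex. They have no common point, by Proposition \ref{countable} for singletons. So finitely many of them, given by $A_1,\dots,A_N$, have no common point. This means that the convex set
\[
\{v\in\R^N:\text{for some }X\in\cK,\ v_i\le\delta_{A_i}(X)\text{ for all }i\}
\]
misses $[\ep,\infty)^N$. Separation in $\R^N$ gives $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_i\delta_{A_i}\le\ep$ on $\cK$.

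Put $A=\{\sum\lambda_i\one_{A_i}\ge\frac12\}$. Markov's inequality gives $\bP(A^c)\le2\ep$, and $\one_A\le2\sum\lambda_i\one_{A_i}$ gives $\delta_A\le2\ep$ on $\cK$. Thus Theorem \ref{general}(2) holds with $\cS=\cK$, and there is a compatible measure. Theorem \ref{ui} completes the proof.
\end{proof}

\end{document}
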